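\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\UU}{U}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The maximal order of cluster groups of Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We prove that if all the $2R$-clusters of a Delone set in $\R^d$
  with covering radius $R$ are equivalent, then the order of their
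  symmetry group is bounded in terms of $d$ alone. For all large $d$
  the maximal order is $2^d d!$, and only the group of the cube
  attains it. This solves the Group Order Problem of Dolbilin, Garber,
  Schulte and Senechal and confirms the value that they conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Delone sets are the standard model for the positions of the atoms in a
solid. A subset $X \subset \R^d$ is a Delone set of type $(r, R)$ if
every open ball of radius $r$ contains at most one point of $X$ and
every closed ball of radius $R$ contains at least one. The local
theory of these sets, started by Delone, Dolbilin, Shtogrin and
Galiulin \cite{ddsg}, asks which properties of crystals already follow
when all the points of $X$ have the same surroundings up to a given
radius. The basic radius is $2R$, from which on the cluster around a
point $x \in X$ is guaranteed to span $\R^d$, so that its symmetry
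group $S_x(2R)$ is finite. One calls $X$ a $2R$-isometric set if all
its $2R$-clusters are equivalent. Such a set need not be a crystal
(see \cite{baburin}), the elements of $S_x(2R)$ need not preserve $X$,
and so the classical crystallographic restriction does not apply to
them.

Let $h_d$ be the supremum of $|S_x(2R)|$ over all the $2R$-isometric
Delone sets in $\R^d$. Shtogrin proved that in dimension $3$ the
rotations in $S_x(2R)$ have order at most $6$ (see \cite{dgls}, and
\cite{dolbilin} for a version concerning arbitrary Delone sets in
$\R^3$), and it is known that $h_2 = 12$ and $h_3 = 48$. For
$d \ge 4$, counting the points of a cluster gives a bound which grows
with $R/r$ \cite{dls}. Dolbilin, Garber, Schulte and Senechal
\cite{dgss} removed this dependence for some special families, for
instance when the nearest neighbors of a point span $\R^d$. In
\cite[Section~5.1]{dgss} they pose the \emph{Group Order Problem},
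which asks for a bound independent of $R/r$ when $d \ge 4$, and they
conjecture that $h_d = 2^d d!$ for all sufficiently large $d$. This is
the maximal order of a finite subgroup of $\GL_d(\mathbb Q)$ for large
$d$ \cite{friedland}. As far as we know, the literature does not
decide whether $h_d$ is finite for any $d \ge 4$.

In this article we solve the problem and prove the conjecture. We show
that $h_d$ is finite for every $d$, with an explicit bound
(Theorem~\ref{thm:finite}), and that for all sufficiently large $d$
\begin{equation*}
  h_d = 2^d d!,
\end{equation*}
the only extremal group being that of the cube
(Theorem~\ref{thm:main}). The exact value relies on a theorem of
Collins \cite{collins}, and hence on the classification of finite
simple groups. The finiteness of $h_d$ does not.

Our approach has parallels with the one used by Cosgaya and Reggiani
\cite{cosgaya-reggiani} for the isometry groups of left invariant
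metrics. They find the isotropy from data of finite order, by means of
Singer's theorem \cite{singer}, and they compute the brackets of
Killing fields from their initial conditions at a single point. Both
ideas have a discrete counterpart here. We describe the small
rotations of different clusters by their initial conditions at one
point of $X$, and we compute brackets to show that their axes meet.
This part adapts the commutator arguments of Bieberbach and Frobenius
(see \cite{buser}). The intersections of the axes then form a
decreasing chain, which behaves like Singer's chain of stabilizers:
when it pauses, it becomes independent of the base point. The same
principle is applied to cluster groups in \cite{ddsg} and to affine
hulls in \cite[Section~4]{dgss}. The main difficulty is that the
radius $2R$ leaves no room for composing the symmetries of two
clusters whose centers are almost antipodal on an empty sphere. We
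show that this happens only along thin subsets of $\R^d$, and we
dispose of them with a degree argument in the spirit of Lebesgue's
covering theorem.

As an application, we obtain a local crystallographic restriction in
every dimension, of the same kind as Shtogrin's (see
Remark~\ref{rem:restriction}).

\section{Preliminaries}

\subsection{Delone sets and their cluster groups}

We write $B(x, t)$ for the closed ball of center $x$ and radius $t$.
Let $X \subset \R^d$ be a Delone set of type $(r, R)$. The
\emph{$t$-cluster} at $x \in X$ is $C_x(t) = X \cap B(x, t)$. An
\emph{equivalence} from $C_x(t)$ to $C_y(t)$ is an isometry of $\R^d$
which maps $x$ to $y$ and $C_x(t)$ onto $C_y(t)$. The equivalences
from $C_x(t)$ to itself form the \emph{cluster group} $S_x(t)$. The
affine hull of $C_x(2R)$ is $\R^d$ \cite{ddsg}, so $S_x(2R)$ is a
finite group. When convenient we regard it as a subgroup of $\OO(d)$,
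taking $x$ as the origin.

In the rest of the article $X$ is a $2R$-isometric Delone set, scaled
so that $R = 1$. The groups $S_x(2)$ are then conjugate to each
other. We denote by $\ell$ the number of summands in a decomposition
of $\R^d$ into irreducible $S_x(2)$-modules. Thus
$1 \le \ell \le d$.

For $p \in \R^d$, let $N(p)$ be the set of points of $X$ nearest to
$p$. It is a non-empty subset of $B(p, 1)$, and $N(q) \subset N(p)$
for all $q$ close enough to $p$. Two points of $X$ are in the same
\emph{$\delta$-component} if they are joined by a finite sequence in
$X$ with steps of length at most $\delta$.

\subsection{Initial conditions of isometries}\label{sec:initial}

Fix an origin $0 \in \R^d$. An isometry $f$ is determined by $f(0)$
and by its linear part $f_* \in \OO(d)$, which we also let act on
$\C^d$. Put $[f, g] = f^{-1} g^{-1} f g$. The identities
\begin{align*}
  fg(0) - gf(0) & = (f_* - I) g(0) - (g_* - I) f(0), \\
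  f_* g_* - g_* f_* & = (f_* - I)(g_* - I) - (g_* - I)(f_* - I)
\end{align*}
play the role of the formulas for the bracket of two Killing fields in
\cite[Section~3]{cosgaya-reggiani}. If we set
$\nu(f) = \max\{\|f_* - I\|, |f(0)|\}$, where $\|\cdot\|$ is the
operator norm, then
\begin{align}\label{eq:nu}
  \nu(f^{-1}) = \nu(f), && \nu(fg) \le \nu(f) + \nu(g),
  && \nu([f, g]) \le 2 \nu(f) \nu(g).
\end{align}

Let $\F$ be a finite set of isometries with $\id \in \F = \F^{-1}$,
and let $\F^n$ be the set of products of $n$ elements of $\F$. A
\emph{path} is a sequence of isometries $u_0, \ldots, u_n$ with
$u_i u_{i-1}^{-1} \in \F$ for all $i$. We denote by
$\Gamma_t = \Gamma_t(\F)$ the set of isometries which are joined to
$\id$ by a path along which $\nu \le t$. Paths can be reversed, and
multiplied on the right by any isometry. Concatenating such paths
gives $\Gamma_t \Gamma_{t'} \subset \Gamma_{t + t'}$ and
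\begin{equation}\label{eq:paths}
  u_n \cdots u_1 v \in \Gamma_{t + t' + \nu(u_1) + \cdots + \nu(u_n)}
  \qquad \text{if } u_1, \ldots, u_n \in \Gamma_t \cup \Gamma_t^{-1}
  \text{ and } v \in \Gamma_{t'}.
\end{equation}

We will need a form of the classical lemma of Frobenius which involves
only one vector.

\begin{lemma}\label{lem:frobenius}
  Let $A, B \in \OO(d)$ with $\|B - I\| < 1$, and let $C = [B, A]$. If
  $w \in \C^d$ is an eigenvector of $A$ and $[A, C] w = w$, then
  $Cw = w$.
\end{lemma}

\begin{proof}
  Let $Aw = \lambda w$ and $E = \ker(A - \lambda I)$. Since
  $ACw = CAw$, the vector $u = Cw - w$ lies in $E$. On the other hand,
  $Bu = (\lambda A^{-1} - I) Bw$ is orthogonal to $E$. So
  $|u|^2 = \langle (I - B) u, u \rangle$, which forces $u = 0$.
\end{proof}

\subsection{A theorem by Collins on finite linear groups}

By Jordan's theorem, there is a least integer $J(n)$ such that every
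finite subgroup of $\GL_n(\C)$ has an abelian normal subgroup of index
at most $J(n)$. The function $J$ is non-decreasing.

\begin{theorem}[Collins \cite{collins}]\label{thm:collins}
  If $n \ge 71$, then $J(n) = (n + 1)!$.
\end{theorem}

We put $c_0 = J(70)$, so that $J(n) \le c_0 2^n n!$ for all $n \ge 1$.

\subsection{A theorem by Horn and Rado on families of vectors}

Families of vectors are finite, and repeated vectors are counted with
their multiplicity.

\begin{theorem}[Horn \cite{horn}, Rado \cite{rado}]\label{thm:rado}
  If every subfamily $S$ of a family of vectors satisfies
  $|S| \le t \dim \operatorname{span} S$, where $t$ is a positive
  integer, then the family can be partitioned into $t$ linearly
  independent, possibly empty, subfamilies.
\end{theorem}

We use it to construct polynomials of low degree. Partitions of this
kind serve a similar purpose in \cite{nagel-trok}.

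\begin{lemma}\label{lem:separation}
  Let $v_1, \ldots, v_n$ be non-zero vectors of a finite-dimensional
  complex vector space, spanning a subspace of dimension $j \ge 1$,
  and let $t > n/j$ be an integer. Then there are a vector $v$, which
  occurs in the family at least once and at most $t$ times, and a
  polynomial of degree at most $3t$ which equals $1$ at $v$ and
  vanishes at $0$ and at every $v_i \ne v$.
\end{lemma}

\begin{proof}
  Choose a subspace $L$ maximizing $|\{i : v_i \in L\}| - t \dim L$.
  The maximum is non-negative and $n - tj < 0$, so some member $v$ of
  the family is not in $L$. By maximality, for every subspace
  $L' \supset L$ there are at most $t \dim(L'/L)$ members in
  $L' \setminus L$. Put $L_1 = L + \C v$. Then at most $t$ members lie
  in $L_1 \setminus L$, and a subfamily outside $L_1$ whose rank
  modulo $L_1$ is $a \ge 1$ has at most $t(a + 1) \le 2ta$ members. By
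  Theorem~\ref{thm:rado}, the members outside $L_1$ split into $2t$
  subfamilies, each of them independent modulo $L_1$. For each
  subfamily take a linear form which vanishes on it and on $L$ and
  equals $1$ at $v$. For each $v_i \ne v$ in $L_1 \setminus L$ take an
  affine form which vanishes at $v_i$ and equals $1$ at $v$. The
  product of all these forms is the desired polynomial.
\end{proof}

\section{The small rotations of a cluster}

In this section we show that $S_x(2)$ cannot contain too rich a set of
elements close to the identity. Let $\eps > 0$ and let $m \ge 1$ be an
integer. By an \emph{$(\eps, m)$-rotor} with center $x$ we mean a pair
$(\F, \pi)$ such that
\begin{itemize}
\item $\F$ is a finite set of isometries of finite order fixing $x$,
  with $\id \in \F = \F^{-1}$ and $\|f_* - I\| \le \eps$ for all
  $f \in \F$;
\item $\pi$ is the orthogonal projection of $\C^d$ onto a joint
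  eigenspace
  \begin{equation*}
    E = \{w \in \C^d : f_* w = \chi(f) w \text{ for all } f \in \F\},
  \end{equation*}
  where $1 \le \dim E \le m$ and the function $\chi : \F \to \C$ is
  not identically $1$;
\item $\pi$ is a complex linear combination of the matrices $f_*$,
  $f \in \F$.
\end{itemize}
We say that the rotor is contained in a group if $\F$ is. Its
\emph{axis} is the affine subspace
$\{q \in \R^d : \pi(q - x) = 0\}$. The conjugate pair
$(\F, \bar\pi)$ is a rotor with the same axis. If $\eps < 2$, then
$\chi$ takes a non-real value. In that case $E$ is orthogonal to
$\bar E$, and the axis has codimension $2 \dim E \ge 2$.

\begin{theorem}\label{thm:rotor}
  If $m \eps \le 10^{-4} / \sqrt{d \ell}$, then $S_x(2)$ contains no
  $(\eps, m)$-rotor with center $x$.
\end{theorem}

The plan of the proof is the following. If there were such a rotor at
one point, there would be one at every point of $X$. If the axes at
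the points of $N(p)$ always met near $p$, we could collapse every
Voronoi cell into the corresponding axis by a continuous map of
bounded displacement, and this is impossible since such a map is
surjective. So we first give a criterion for several axes to meet. We
then verify it in two cases, which are enough to control the set of
points $p$ where it may fail.

Throughout the section $\eps$ and $m$ are as in the theorem, and rotor
means $(\eps, m)$-rotor. We put
\begin{align*}
  s = 2 \eps, && \eta = \frac{1}{32 \ell}, && \delta = 16 \eta =
  \frac{1}{2 \ell}.
\end{align*}
Since $\ell \le d$, the hypothesis gives
\begin{align}\label{eq:constants}
  s \le \frac14, && (m + 42) s + 2 d s^2 \le \eta,
  && 4 (d + 1) s^3 \le \eta^2,
\end{align}
where the last inequality follows from $\eta^2 \ge 43 s \cdot 2ds^2$.

\subsection{A common point for several axes}

\begin{lemma}\label{lem:common}
  Take a point of $X$ as the origin. Let $(\F_i, \pi_i)$ be finitely
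  many rotors with centers $x_i \in B(0, 2)$, and let
  $\F = \bigcup_i \F_i$. Assume that
  \begin{equation}\label{eq:local}
    u\bigl(X \cap B(0, \eta^2)\bigr) \subset X
    \qquad \text{for all } u \in \Gamma_\eta(\F).
  \end{equation}
  Then the axes of these rotors have a common point in
  $B(0, 2 \sqrt d)$.
\end{lemma}

\begin{proof}
  We add the conjugate rotors to the family, which does not change
  $\F$. Let $E_i$ and $\chi_i$ be the eigenspace and the function
  associated with $\pi_i$. Each $f \in \F$ has $\nu(f) \le s$, so
  $\F \subset \Gamma_s$. Let $V_t \subset \R^d$ be the linear span of
  $\{u(0) : u \in \Gamma_t\}$, which is also its affine hull, and let
  $V_t^\C$ be its complexification. For $f \in \F$, both $f$ and $f_*$
  map $V_t$ into $V_{t + s}$. Put $\sigma = (m + 16) s$.

  \smallskip\noindent\emph{Step 1: iterated brackets.} Let
  $g, h \in \F$ and define
  \begin{align*}
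    a_0 = h, && a_1 = g, && a_{k + 1} = [a_{k - 1}, a_k],
    && A_k = (a_k)_*.
  \end{align*}
  By (\ref{eq:nu}), $\nu(a_{k + 1}) \le 2 s \, \nu(a_k)$ for
  $k \ge 1$. Hence $\nu(a_2) \le 2s^2$, $\nu(a_3) \le 4s^3$ and
  $\sum_k \nu(a_k) \le 3s$. If $a_{k - 1}, a_k \in \Gamma_t$, then
  (\ref{eq:paths}) gives
  $a_{k + 1} \in \Gamma_{t + 2\nu(a_{k - 1}) + 2\nu(a_k)}$. It follows
  that $a_k \in \Gamma_{13 s}$ for all $k$.

  Let $W$ be the smallest affine subspace which contains $V_\sigma$
  and is invariant under $a_2$ and $a_3$. It is a linear subspace,
  invariant under $a_k$ and $A_k$ for all $k \ge 2$. The affine hulls
  of the images of $V_\sigma$ under the words of length at most $n$ in
  $a_2, a_3$ increase strictly with $n$ until they reach $W$, and so
  they reach it for $n = d$. By (\ref{eq:paths}), $W$ is the affine
  hull of finitely many points $u(0)$ with
  $u \in \Gamma_{\sigma + 13 s + 2 d s^2}$. For such $u$, both $u$ and
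  $a_k u$ lie in $\Gamma_\eta$ by (\ref{eq:constants}), so $u(0)$ and
  $a_k u(0)$ lie in $X$. Since $a_k \to \id$ and $X$ is discrete,
  $a_k$ is the identity on $W$ for all large $k$.

  Suppose that $A_{k + 2}$ is the identity on $W$, where $k \ge 1$. By
  Lemma~\ref{lem:frobenius}, with $A = A_k$ and $B = A_{k - 1}$, the
  matrix $A_{k + 1}$ fixes every eigenvector of $A_k$ in $W^\C$. If
  $k \ge 2$, these eigenvectors span $W^\C$. By descending induction
  $A_3$ is the identity on $W$, that is,
  \begin{equation}\label{eq:translation}
    a_3^{\pm 1}(q) = q \pm \tau \quad \text{for all } q \in W,
    \qquad \text{where } \tau = a_3(0).
  \end{equation}
  The case $k = 1$ now shows that $g_* h_* w = h_* g_* w$ for every
  eigenvector $w$ of $g_*$ in $V_\sigma^\C$. Letting $g$ range over
  $\F_i$, we get
  \begin{equation}\label{eq:eigenspaces}
    h_* (E_i \cap V_\sigma^\C) \subset E_i
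    \qquad \text{for all } h \in \F \text{ and all } i.
  \end{equation}

  \smallskip\noindent\emph{Step 2: if $g \in \F_i$ and
    $\chi_i(g) \ne 1$, then $\pi_i \tau = 0$.} Here $h \in \F$ is
  arbitrary and $\tau$ is as in (\ref{eq:translation}). Consider the
  set $T = \{f_* \tau : f \in \F^2\} \subset V_{15 s}$. For
  $f \in \F^2$ we have
  $f^{-1}(V_{15 s}) \subset V_{17 s} \subset W$. So the isometries
  $f a_3^{\pm 1} f^{-1}$, which belong to $\Gamma_{18 s}$, act on
  $V_{15 s}$ as the translations by $\pm f_* \tau$. By
  (\ref{eq:local}),
  \begin{equation}\label{eq:steps}
    q \pm \tau' \in X \cap V_{15 s}
    \qquad \text{if } q \in X \cap V_{15 s} \cap B(0, \eta^2)
    \text{ and } \tau' \in T.
  \end{equation}

  Let $\tau_1, \ldots, \tau_n \in T$ be a basis of the span of $T$. We
  claim that every $\tau_0 \in T$ has rational coordinates in this
  basis. Write $\sum_{j = 0}^n \alpha_j \tau_j = 0$ with
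  $\alpha_0 = 1$, and put
  $q(t) = \sum_j \lfloor t \alpha_j \rfloor \tau_j$ for $t \ge 0$. As
  $t$ increases, $q(t)$ moves from $0$ by steps $\pm \tau_j$, and we
  perform simultaneous steps one at a time. Each coefficient always
  stays within $1$ of $t \alpha_j$, so all the points visited have
  norm at most $(d + 1) |\tau| \le \eta^2$. By (\ref{eq:steps}) they
  belong to the finite set $X \cap B(0, \eta^2)$. Hence $q(t) = q(t')$
  for two different integers $t, t'$, and the claim follows.

  Write $\pi_i = \sum_{f \in \F_i} c_f f_*$ and $\lambda = \chi_i(g)$,
  and assume that $\pi_i \tau \ne 0$. Then
  \begin{equation*}
    \sum_f c_f \, (gf)_* \tau = \lambda \sum_f c_f \, f_* \tau \ne 0.
  \end{equation*}
  All the vectors $(gf)_* \tau$ and $f_* \tau$ have rational
  coordinates. So this relation remains true after applying any field
  automorphism of $\C$ to $\lambda$ and to the $c_f$. Thus every
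  Galois conjugate $\lambda'$ of $\lambda$ is an eigenvalue of $g_*$,
  and $|\lambda' - 1| \le \eps < 1$. This is impossible: $\lambda$ is
  a root of unity different from $1$, so the product of the numbers
  $\lambda' - 1$ is a non-zero integer.

  \smallskip\noindent\emph{Step 3: an invariant subspace.} Let
  $b_i = \pi_i x_i$. If $g \in \F_i$ and $\chi_i(g) \ne 1$, then
  $g(0) = (I - g_*) x_i$ gives $(1 - \chi_i(g)) b_i = \pi_i g(0)$.
  Hence $b_i \in E_i \cap V_{2s}^\C$. Let $E_i^n$ be the complex span
  of $\{f_* b_i : f \in \F^n\}$. For $0 \le n \le m$ it is contained
  in $V_{(n + 2) s}^\C \subset V_\sigma^\C$, and also in $E_i$, by
  (\ref{eq:eigenspaces}) and induction. Since $\dim E_i \le m$, two
  consecutive terms of $E_i^0 \subset \cdots \subset E_i^m$ coincide.
  So $E_i^m$ is \emph{invariant}, by which we mean invariant under
  $f_*$ for all $f \in \F$.

  The subspace $U = \sum_i E_i^m \subset V_\sigma^\C$ is invariant,
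  and hence it is preserved by every $\pi_i$. By
  (\ref{eq:eigenspaces}), $\pi_i U = U \cap E_i$ is invariant too.
  Therefore $\pi_i|_U$ commutes with all the unitary maps $f_*|_U$,
  and consequently with every $\pi_j|_U$. We get an orthogonal
  decomposition $U = \bigoplus_K U_K$ into invariant subspaces, where
  $K$ runs over the sets of indices, and $\pi_i$ acts on $U_K$ as $1$
  if $i \in K$ and as $0$ otherwise. Let $Q_K$ be the orthogonal
  projection of $\C^d$ onto $U_K$. It commutes with every $f_*$, and
  $Q_K \pi_i = Q_K$ for $i \in K$.

  \smallskip\noindent\emph{Step 4: the common point.} Let
  $i, j \in K$. Choose $g \in \F_i$ and $h \in \F_j$ such that
  $\lambda = \chi_i(g)$ and $\mu = \chi_j(h)$ are different from $1$.
  Through $Q_K$, the maps $g$ and $h$ induce on $U_K$ the homotheties
  of ratios $\lambda$ and $\mu$ with centers $Q_K x_i$ and $Q_K x_j$.
  Computing $a_3 = [g, [h, g]]$ for these homotheties, we find
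  \begin{equation*}
    Q_K \tau = (1 - \lambda^{-1})^2 (1 - \mu^{-1}) (Q_K x_j - Q_K x_i).
  \end{equation*}
  By Step 2, $Q_K \tau = Q_K \pi_i \tau = 0$. So, for non-empty $K$,
  the vector $y_K = Q_K x_i$ does not depend on $i \in K$. Put
  $y = \sum_{K \ne \varnothing} y_K$. This is an orthogonal sum with
  at most $d$ non-zero terms, so $|y| \le 2 \sqrt d$. Since
  $b_i \in U \cap E_i$,
  \begin{equation*}
    \pi_i y = \sum_{K \ni i} Q_K x_i = \sum_{K \ni i} Q_K b_i = b_i =
    \pi_i x_i
  \end{equation*}
  for all $i$. As the family is closed under conjugation, $\bar y$
  satisfies the same equations. Thus the real part of $y$ lies on all
  the axes.
\end{proof}

\subsection{The case of nearby centers}

The next lemma is the place where Singer's stabilization argument
enters.

\begin{lemma}\label{lem:thin}
  Assume that $S_x(2)$ contains a rotor with center $x$, for every
  $x \in X$. Then each $\delta$-component of $X$ lies within distance
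  $2 \sqrt d$ of a proper affine subspace of $\R^d$.
\end{lemma}

\begin{proof}
  For $z \in X$ and $0 \le t \le 1/2$, consider all the rotors which
  have a center $x \in C_z(t)$ and are contained in $S_x(1)$. Let
  $M_z(t)$ be the intersection of their axes. It is not all of $\R^d$,
  because $S_z(2) \subset S_z(1)$, and it is already the intersection
  of finitely many of these axes. The corresponding rotors satisfy
  (\ref{eq:local}) with origin $z$. Indeed, if $\nu(u) \le \eta$, then
  $u$ maps $B(z, \eta^2)$ into $B(z, 1/2)$, which is contained in each
  of the balls $B(x, 1)$, and (\ref{eq:local}) follows by induction
  along a path. By Lemma~\ref{lem:common}, $M_z(t)$ is non-empty and
  its distance to $z$ is at most $2 \sqrt d$.

  An equivalence $\phi$ from $C_z(2)$ to $C_{z'}(2)$ maps $C_x(1)$
  onto $C_{\phi(x)}(1)$ for all $x \in C_z(t)$, and hence it maps
  $M_z(t)$ onto $M_{z'}(t)$. In particular, the directions of
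  \begin{equation*}
    M_z(0) \supset M_z(\delta) \supset \cdots \supset M_z(\ell \delta)
  \end{equation*}
  are $\ell + 1$ nested proper $S_z(2)$-submodules of $\R^d$. So
  $M_z(t) = M_z(t + \delta)$ for some $t \le (\ell - 1) \delta$, and
  the same $t$ works for every $z \in X$. If $|z - z'| \le \delta$,
  then $C_{z'}(t) \subset C_z(t + \delta)$, which gives
  $M_z(t) = M_z(t + \delta) \subset M_{z'}(t)$. By symmetry equality
  holds. Thus $M_z(t)$ is constant on each $\delta$-component.
\end{proof}

\subsection{The case of centers on an empty sphere}

A small local symmetry must move the points of an empty sphere almost
tangentially. For this reason the following lemma only needs a margin
of order $\eta^2$, rather than $\eta$.

\begin{lemma}\label{lem:sphere}
  Let $p \in \R^d$ and $z \in N(p)$, and let $D \subset N(p)$ be a
  non-empty set such that $|z - x|^2 \le 4 - 64 \eta^2$ for all
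  $x \in D$. For each $x \in D$, let $(\F_x, \pi_x)$ be a rotor with
  center $x$ contained in $S_x(2)$. Then the axes of these rotors have
  a common point in $B(z, 2 \sqrt d)$.
\end{lemma}

\begin{proof}
  We take $z$ as the origin and verify (\ref{eq:local}) for
  $\F = \bigcup_{x \in D} \F_x$. Call a word $f_n \cdots f_1$ in $\F$
  \emph{short} if $\nu(f_j \cdots f_i) \le 2 \eta$ for all $i \le j$.
  Subwords and inverses of short words are short, and every element of
  $\Gamma_\eta$ is given by a short word. We prove, by induction on
  the length, that short words map $X \cap B(0, \eta^2)$ into $X$.

  Assume this for length $n$, and let $u$ be a short word of length
  $n$. Put $\xi = u(0)$. The point $u^{-1}(0) = - u_*^{-1} \xi$ lies
  in $X$, so it is not closer to $p$ than $0$ is. This means that
  $|\xi|^2 + 2 \langle u_*^{-1} \xi, p \rangle \ge 0$. Since
  $\nu(u) \le 2 \eta$ and $|p| \le 1$, we obtain
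  \begin{equation*}
    -2 \langle \xi, p \rangle \le 12 \eta^2.
  \end{equation*}
  Let $x \in D$ and $\theta = \sqrt{4 - |x|^2} \ge 8 \eta$. By the
  parallelogram law,
  $|x|^2 + |x - 2p|^2 = 2 |x - p|^2 + 2 |p|^2 \le 4$, so
  $|x - 2p| \le \theta$. Therefore
  \begin{align*}
    |\xi - x|^2 & = |x|^2 - 2 \langle \xi, x - 2p \rangle - 4 \langle
                  \xi, p \rangle + |\xi|^2 \\
                & \le 4 - \theta^2 + 4 \eta \theta + 28 \eta^2
                  \le 4 - 4 \eta^2 \le (2 - \eta^2)^2.
  \end{align*}
  Thus $u$ maps $X \cap B(0, \eta^2)$ into $C_x(2)$, and so does $fu$
  for every $f \in \F_x$. This completes the induction, and
  Lemma~\ref{lem:common} applies.
\end{proof}

\subsection{The degree argument}

\begin{proof}[Proof of Theorem~\ref{thm:rotor}]
  Suppose that the statement is false. As the $2$-clusters are
  equivalent, we can choose for every $x \in X$ a rotor with center
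  $x$ contained in $S_x(2)$. Let $\Lambda_x$ be its axis and put
  $\beta = 2 \sqrt d + 2$. We say that $p \in \R^d$ is \emph{good} if
  the axes $\Lambda_x$, $x \in N(p)$, have a common point at distance
  less than $\beta$ from $p$. Good points form an open set, whose
  complement we denote by $Z$.

  For $p \in Z$, let $\kappa(p)$ be the set of $\delta$-components of
  $X$ which meet $N(p)$. We claim that $\kappa$ is locally constant on
  $Z$. Let $q \in Z$ be so close to $p \in Z$ that $|p - q| < 1$ and
  $N(q) \subset N(p)$, and let $z \in N(p)$. Since $q$ is not good,
  Lemma~\ref{lem:sphere}, with $D = N(q)$, shows that
  $|z - x|^2 > 4 - 64 \eta^2$ for some $x \in N(q)$. The same argument
  with $x$ in place of $z$ gives $z' \in N(q)$ with
  $|z' - x|^2 > 4 - 64 \eta^2$. The three points lie in $B(p, 1)$, so
  the parallelogram law yields
  \begin{equation*}
    |z - z'| \le |z + x - 2p| + |z' + x - 2p| < 16 \eta = \delta.
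  \end{equation*}
  Hence the $\delta$-component of $z$ meets $N(q)$, and
  $\kappa(q) = \kappa(p)$.

  So the non-empty level sets $Z_\alpha$ of $\kappa$ are open and
  closed in $Z$. The open sets
  \begin{equation*}
    O_\alpha = \bigl\{q \in \R^d : \dist(q, Z_\alpha) < \min\{1,
    \dist(q, Z \setminus Z_\alpha)\}\bigr\}
  \end{equation*}
  are pairwise disjoint and cover $Z$. Each of them lies within
  distance $2$ of a $\delta$-component of $X$ and therefore, by
  Lemma~\ref{lem:thin}, within bounded distance of a proper affine
  subspace.

  For every $p \in \R^d$ we choose a point $c_p$ and an open ball
  $B_p$ centered at $p$, of radius at most $1$, as follows. If $p$ is
  good, then $c_p$ is a common point of the axes $\Lambda_x$,
  $x \in N(p)$, with $|c_p - p| < \beta$, and $B_p$ is so small that
  $N(q) \subset N(p)$ for all $q \in B_p$. If $p \in Z_\alpha$, then
  $c_p = p$ and $B_p \subset O_\alpha$. Take a locally finite
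  partition of unity $(\psi_p)$ subordinate to $(B_p)$ and define
  \begin{equation*}
    \Phi : \R^d \to \R^d, \qquad \Phi(q) = \sum_p \psi_p(q) \, c_p.
  \end{equation*}
  Then $|\Phi(q) - q| \le \beta + 1$ for all $q$, so $\Phi$ is a
  proper map of degree $1$. If $q$ lies in no $O_\alpha$ and
  $x \in N(q)$, then all the points $c_p$ with $\psi_p(q) \ne 0$ lie
  on $\Lambda_x$. Hence $\Phi$ maps the complement of
  $\bigcup_\alpha O_\alpha$ into
  \begin{equation*}
    \Sigma = \bigcup_{x \in X} \bigl(\Lambda_x \cap B(x, \beta +
    2)\bigr).
  \end{equation*}
  This is a locally finite union of compact convex sets of dimension
  at most $d - 2$. So $\Omega = \R^d \setminus \Sigma$ is open, dense
  and connected.

  The set $\Phi^{-1}(\Omega)$ is the disjoint union of the sets
  $O_\alpha \cap \Phi^{-1}(\Omega)$, which are therefore open and
  closed in it. The restriction of $\Phi$ to each of them is a proper
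  map to the connected manifold $\Omega$, and so it has a degree. This
  restriction is not surjective, because its image lies within bounded
  distance of a proper affine subspace. Thus all these degrees vanish.
  But the preimage of a point of $\Omega$ is compact, so it meets only
  finitely many $O_\alpha$, and the corresponding degrees add up to
  $\deg \Phi = 1$. This is a contradiction.
\end{proof}

\section{Computation of the maximal order}

We now turn Theorem~\ref{thm:rotor} into a bound for the order of
$S_x(2) \subset \OO(d)$. We say that a subgroup of $\OO(d)$ is
\emph{$k$-toral} if it acts by rotations on each of $k$ mutually
orthogonal planes, and trivially on the orthogonal complement of their
sum. Any abelian subgroup of $\OO(d)$ splits $\R^d$ orthogonally into
$k$ planes on which it acts by rotations and $d - 2k$ invariant lines,
for some $k$. So it has a $k$-toral subgroup of index at most
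$2^{d - 2k}$.

\subsection{The case of toral subgroups}

\begin{theorem}\label{thm:toral}
  If $T \subset S_x(2)$ is a $k$-toral subgroup, then
  $|T| \le \bigl(10^9 \sqrt{d \ell}\bigr)^k$.
\end{theorem}

\begin{proof}
  For $\eps > 0$ let $T_\eps = \{a \in T : \|a - I\| \le \eps\}$, and
  let $j(\eps)$ be the dimension of the span of
  $\{a - I : a \in T_\eps\}$, which is the same over $\R$ and over
  $\C$. We first prove that
  \begin{equation}\label{eq:rank}
    j(\eps) \le k \sqrt{\eps / \eps_0}, \qquad \text{where }
    \eps_0 = \frac{1}{5 \cdot 10^5 \sqrt{d \ell}}.
  \end{equation}
  We may assume that $j = j(\eps) \ge 1$. Diagonalize $T$ in a unitary
  basis of $\C^d$, with characters $\chi_1, \ldots, \chi_d$, and
  consider the vectors
  $v_i = (\chi_i(a) - 1)_{a \in T_\eps} \in \C^{T_\eps}$. They span a
  subspace of dimension $j$, and at most $2k$ of them are non-zero.
  Apply Lemma~\ref{lem:separation} to the non-zero ones, with
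  $t = \lfloor 2k/j \rfloor + 1 \le 4k/j$, and evaluate the resulting
  polynomial at the commuting matrices $a - I$, $a \in T_\eps$. We get
  the orthogonal projection $\pi$ onto the span of the basis vectors
  with $v_i = v$. This is a joint eigenspace of $\F = (T_\eps)^{3t}$,
  of dimension between $1$ and $t$, on which $\F$ does not act
  trivially. Moreover, $\pi$ lies in the span of $\F$. Thus
  $(\F, \pi)$ is a $(3t\eps, t)$-rotor, and Theorem~\ref{thm:rotor}
  gives
  \begin{equation*}
    \frac{10^{-4}}{\sqrt{d \ell}} < 3 t^2 \eps \le \frac{48 k^2
      \eps}{j^2},
  \end{equation*}
  which implies (\ref{eq:rank}).

  The set $T_\eps$ lies in a ball of radius $\eps$ of a real normed
  affine space of dimension $j(\eps)$. By comparing volumes, a maximal
  subset of $T_\eps$ with mutual distances greater than $\eps/2$ has
  at most $5^{j(\eps)}$ elements. The translates of $T_{\eps/2}$ by
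  these elements cover $T_\eps$, so
  $|T_\eps| \le 5^{j(\eps)} |T_{\eps/2}|$. Since $T_\eps$ is trivial
  for small $\eps$, it follows from (\ref{eq:rank}) that
  \begin{equation*}
    |T_{\eps_0}| \le 5^{k \sum_{i \ge 0} 2^{-i/2}} = 5^{(2 + \sqrt 2)
      k} \le 250^k.
  \end{equation*}
  Finally, divide the circle into at most $7/\eps_0$ arcs of length at
  most $\eps_0$. Two elements of $T$ whose $k$ rotation angles fall in
  the same arcs differ by an element of $T_{\eps_0}$. Hence
  $|T| \le (1750/\eps_0)^k \le (10^9 \sqrt{d \ell})^k$.
\end{proof}

This already solves the Group Order Problem.

\begin{theorem}\label{thm:finite}
  For every $d \ge 1$, every $2R$-isometric Delone set
  $X \subset \R^d$ and every $x \in X$,
  \begin{equation*}
    |S_x(2R)| \le J(d) \, (10^9 d)^{d/2}.
  \end{equation*}
  In particular, $h_d$ is finite.
\end{theorem}

\begin{proof}
  For some $k \le d/2$, the group has a $k$-toral subgroup of index at
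  most $2^{d - 2k} J(d)$. By Theorem~\ref{thm:toral}, this subgroup
  has order at most $(10^9 d)^k$.
\end{proof}

\begin{remark}\label{rem:restriction}
  Taking $k = 1$ in Theorem~\ref{thm:toral}, we see that a rotation in
  $S_x(2R)$ about an axis of codimension $2$ has order at most
  $10^9 d$. Apart from the value of the constant, this extends
  Shtogrin's theorem to all dimensions.
\end{remark}

\subsection{The case of irreducible groups}

Let $\mathsf B_n \subset \OO(n)$ be the group of signed permutation
matrices, that is, the symmetry group of the cube. Its order is
$2^n n!$.

\begin{lemma}\label{lem:irreducible}
  Let $H$ be a finite subgroup of $\OO(n)$ which is irreducible on
  $\R^n$. Then, for some $0 \le k \le n/2$, it has a $k$-toral
  subgroup $T$ with
  \begin{equation*}
    [H : T] \le c_0^{k + 1} 2^n (n - k)!.
  \end{equation*}
  If $n \ge 71$, then one can take $k \ge 1$, or $|H| < 2^n n!$, or
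  $H$ is conjugate to $\mathsf B_n$.
\end{lemma}

\begin{proof}
  If $n \le 70$, there is a toral subgroup of index at most
  $c_0 2^n$. Let $n \ge 71$. By Theorem~\ref{thm:collins}, $H$ has an
  abelian normal subgroup $A$ of index at most $(n + 1)!$. The
  isotypic components of $A$ in $\R^n$ are mutually orthogonal, and
  $H$ permutes them transitively. So either all the characters of $A$
  occurring in $\C^n$ are real, or none of them is.

  In the first case $A$ acts by $\pm 1$ on each component. If the
  components are lines, then $H$ is conjugate to a subgroup of
  $\mathsf B_n$. Otherwise $|A| \le 2^{n/2}$ and
  $|H| \le 2^{n/2} (n + 1)! < 2^n n!$. In both situations we take
  $k = 0$ and $T$ trivial.

  In the second case, the eigenspaces of $A$ give a decomposition
  $\C^n = \bigoplus_{i = 1}^a (E_i \oplus \bar E_i)$, where all the
  $E_i$ have the same dimension $b$. Put $k = ab = n/2$. The group $H$
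  permutes the eigenspaces compatibly with conjugation, so the
  subgroup preserving each of them has index at most $2^a a!$. This
  subgroup embeds in $\UU(b)^a$, and hence it has an abelian subgroup
  $T$ of index at most $J(b)^a$. Diagonalizing $T$ on each $E_i$ shows
  that it is $k$-toral. Since $a! \, (b!)^a \le k!$, we conclude that
  \begin{equation*}
    [H : T] \le 2^a a! \, (c_0 2^b b!)^a \le c_0^k \, 2^n k! = c_0^k
    \, 2^n (n - k)!. \qedhere
  \end{equation*}
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:main}
  There is an integer $d_0$ such that, for every $d \ge d_0$, every
  $2R$-isometric Delone set $X \subset \R^d$ and every $x \in X$,
  \begin{equation*}
    |S_x(2R)| \le 2^d d!,
  \end{equation*}
  with equality only if $S_x(2R)$ is conjugate to $\mathsf B_d$.
  Moreover, $h_d = 2^d d!$ for all $d \ge d_0$.
\end{theorem}

\begin{proof}
  Let $d \ge 71$ and $G = S_x(2)$. Decompose $\R^d$ orthogonally into
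  irreducible $G$-modules of dimensions $n_1, \ldots, n_\ell$. Apply
  Lemma~\ref{lem:irreducible} to the image of $G$ in each $\OO(n_i)$,
  obtaining $k_i$-toral groups $T_i$, with $k_i \ge 1$ whenever this
  is possible. Put $k = \sum_i k_i$ and $u = k + \ell - 1$. If
  $u = 0$, then $G$ is irreducible, and the last assertion of the
  lemma shows that $|G| < 2^d d!$ or that $G$ is conjugate to
  $\mathsf B_d$.

  Assume that $u \ge 1$. The group $T = G \cap \prod_i T_i$ is
  $k$-toral. We have $n_i - k_i \ge 1$, and
  $a! \, b! \le (a + b - 1)!$ for all $a, b \ge 1$. Therefore
  \begin{equation*}
    [G : T] \le c_0^{k + \ell} \, 2^d \prod_i (n_i - k_i)!
    \le c_0^{2u} \, 2^d (d - u)!.
  \end{equation*}
  Also, $d!/(d - u)! \ge (d!)^{u/d} \ge (d/e)^u$. Setting
  $c_1 = 10^9 e c_0^2$, we get from Theorem~\ref{thm:toral} that
  \begin{equation*}
    \frac{|G|}{2^d d!} \le \bigl(10^9 \sqrt{d \ell}\bigr)^k
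    \left(\frac{e c_0^2}{d}\right)^u
    \le \left(c_1 \sqrt{\frac{\ell}{d}}\right)^k
    \left(\frac{c_1}{d}\right)^{\ell - 1}.
  \end{equation*}
  Let $d > c_1$. If $\ell < d/c_1^2$, then both bases on the right are
  less than $1$ and one of the exponents is positive, so
  $|G| < 2^d d!$. If $\ell \ge d/c_1^2$, then the right hand side is
  at most $c_1^{d/2} (c_1/d)^{d/c_1^2 - 1}$, which is less than $1$
  for all large $d$.

  It remains to see that the bound is attained. The lattice
  $\mathbb Z^d$ is $2R$-isometric, with $R = \sqrt d / 2$, and its
  cluster group $S_0(2R)$ contains $\mathsf B_d$.
\end{proof}

\begin{remark}
  Some restriction on $d$ is necessary, as the hexagonal lattice and
  the root lattice $D_4$ show. The number $d_0$ given by the proof is
  effective but very large, and we do not determine $h_d$ for
  $4 \le d < d_0$.
\end{remark}

\begin{remark}
  By the tower bound \cite[Theorem~2.2]{dgss}, a Delone set whose
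  clusters of radius $2 (\log_2 h_d + 2) R$ are all equivalent is an
  orbit of a crystallographic group. So, as anticipated in
  \cite[Section~5.1]{dgss}, Theorems~\ref{thm:finite} and
  \ref{thm:main} also imply the bound $O(d \log d) R$ for the
  regularity radius which is conjectured in that article.
\end{remark}

\end{document}
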